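\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\HH}{\mathcal{H}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}

\begin{document}

\title[Least area among stationary varifolds]{Least area minimal hypersurfaces among stationary varifolds in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A. Song proved that in a closed $(n+1)$-manifold with $2\le n\le 6$, the immersed minimal hypersurfaces of least area are embedded. We remove both the upper bound on the dimension and the regularity assumption on the competitors. For every $n\ge2$, the least mass of a nonzero stationary integral $n$-varifold which is a cycle modulo $2$ is attained. Every minimizer is an embedded minimal hypersurface of multiplicity one and index at most one, smooth outside a set of dimension at most $n-7$.\\
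We also show that this is optimal. Singular sets of dimension $n-7$ do occur. Without the cycle condition, the mass is always larger than half the least area, and the constant $1/2$ cannot be improved in any dimension.
\end{abstract}

\maketitle

\section*{}

Let $(M^{n+1},g)$ be a closed connected Riemannian manifold with $n\ge2$. An integral $n$-varifold $V$ in $M$ determines a chain modulo $2$, written $[V]$, which is carried by the set where the multiplicity is odd. Following White \cite{Wh09}, we call $V$ \emph{cyclic} if $[V]$ has no boundary. We study the number
$$\A(M)=\inf\{\M(V)\,;\ V\neq0 \text{ is a cyclic stationary integral $n$-varifold in } M\},$$
where $\M$ is the mass. The competitors include the images of closed minimal immersions, the minimal hypersurfaces which are immersed outside a closed $\HH^{n-1}$-null set, and all varifold limits of these. The basic example of a stationary varifold which is not cyclic is a triple junction.

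The study of least area hypersurfaces goes back to Calabi and Cao \cite{CC}, who proved that a shortest closed geodesic on a convex surface is simple. Marques and Neves \cite{MN12} for $n=2$, and Zhou \cite{Zh15} for $2\le n\le6$, related min-max hypersurfaces to embedded ones of least area when the Ricci curvature is positive. Mazet and Rosenberg \cite{MR} removed the curvature assumption. Song \cite{Song} then showed that, for $2\le n\le 6$, the least area among smooth closed \emph{immersed} minimal hypersurfaces is attained, and only by embedded ones. For $n\ge7$, Zhou \cite{Zh17} proved that under positive Ricci curvature the min-max hypersurface has least area, non-orientable hypersurfaces being counted twice (see also \cite{Bel}). His competitors are already embedded outside a set of codimension seven. Chodosh, Liokumovich and Spolaor \cite{CLS} studied the singularities of min-max hypersurfaces without curvature assumption, and Gaspar and Guaraco \cite[Theorem 2.1]{GG} treated the analogous least energy problem for the Allen--Cahn equation. Our main result holds in every dimension and assumes no regularity of the competitors.

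\begin{theo}\label{main}
Let $(M^{n+1},g)$ be a closed connected manifold with $n\ge2$. Then $\A(M)$ is attained. Every minimizer is the multiplicity one varifold of a connected minimal hypersurface of index at most one, which is smooth and embedded outside a closed set of Hausdorff dimension at most $n-7$, empty if $n\le 6$.
\end{theo}

This contains the theorem of Song. It is stronger also for $2\le n\le6$, since it rules out branch points, higher multiplicity and every other singularity of a cyclic varifold. A more precise statement is given in Section \ref{sec:proof}. It says in particular that an unstable minimizer realizes the width of $M$ and is locally area minimizing.

We keep the general scheme of \cite{CC,MN12,Zh15,MR,Song}: one contracts the two sides of a competitor to obtain a sweepout, and one compares it with the min-max hypersurface. In \cite{Song}, the contraction relies on a piecewise smooth mean convex barrier built from the sheets of the immersion. A general varifold has no such sheets. We use only the distance function to its support, and we contract by minimizing perimeter plus a small multiple of volume.

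The second theorem settles what happens without the cycle condition, and shows that the bound on the singular set is sharp.

\begin{theo}\label{sharp}
\begin{enumerate}[label=(\roman*)]
\item Every nonzero stationary integral $n$-varifold $V$ in a closed connected manifold $M^{n+1}$, $n\ge2$, satisfies
$$\M(V)\ge\HH^n(\spt V)>\tfrac12\,\A(M).$$
\item For every $n\ge2$ and $\eta>0$, some closed connected manifold $M^{n+1}$ contains a nonzero stationary integral $n$-varifold $V$ with $\M(V)<(\frac12+\eta)\A(M)$.
\item For every $n\ge7$, there is a metric on $S^8\times T^{n-7}$ for which the minimizer in Theorem \ref{main} is unique and has a singular set of dimension $n-7$.
\end{enumerate}
\end{theo}

Thus minimizers need not be smooth when $n\ge7$. For $n=7$ and a generic metric, Li and Wang \cite{LW} proved that all embedded locally stable minimal hypersurfaces are smooth, so Theorem \ref{main} gives the statement of Song verbatim for these metrics. For $8\le n\le10$, Caniato, Gaudet, Sarnataro, Schulze and Talipov \cite{CGSST} recently proved that the width of a generic metric of positive Ricci curvature is realized by a smooth hypersurface. We do not settle generic smoothness in these dimensions without a curvature assumption.

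Section \ref{sec:prel} collects the results that we quote, sets up the barrier and outlines the argument. Theorem \ref{main} is proved in Section \ref{sec:proof} and Theorem \ref{sharp} in Section \ref{sec:sharp}. The Appendix contains the proofs of two technical lemmas.

\section{Preliminaries}\label{sec:prel}

\subsection{Varifolds and regular hypersurfaces}

All varifolds are $n$-dimensional and all chains have coefficients in $\mathbb Z_2$. The multiplicity one varifold and the chain of a rectifiable set $\Sigma$ are written $|\Sigma|$ and $[\Sigma]$. Sets of finite perimeter are identified when they agree almost everywhere. For such a set $E$, we write $\Per(E)$ for its perimeter, $|\partial E|$ for the varifold of its reduced boundary, and $\partial E$ for the support of this varifold. The notation $E\Subset O$ means that $E$ lies in a compact subset of $O$.

\begin{definition}
A \emph{regular hypersurface} is a nonempty connected closed set $\Sigma$ such that $|\Sigma|$ is stationary with support $\Sigma$, and such that $\Sigma$ is a smooth embedded hypersurface outside a closed set $\sing\Sigma$ of dimension at most $n-7$. We put $\reg\Sigma=\Sigma\setminus\sing\Sigma$. A \emph{regular varifold} is a finite sum of disjoint regular hypersurfaces with positive integer multiplicities. Stability and index refer to normal variations compactly supported in the regular part.
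\end{definition}

A flat $(n-1)$-chain supported in an $\HH^{n-1}$-null set is zero \cite[Theorem 3.1]{Wh99}. Hence $|\Sigma|$ is cyclic whenever $\Sigma$ is locally a finite union of smooth minimal hypersurfaces outside a closed $\HH^{n-1}$-null set. (By unique continuation, two local sheets either coincide or meet in an $\HH^n$-null set.) In particular:
\begin{equation}\label{lower}
\begin{gathered}
\text{a nonzero regular varifold has mass at least $\A(M)$,}\\
\text{and if equality holds it is of the form $|\Sigma|$.}
\end{gathered}
\end{equation}

We use the following known results. Here ``mean curvature bounded by $\Lambda$'' means that $|\delta V|\le\Lambda\|V\|$.

\begin{enumerate}[label=\textbf{(F\arabic*)},leftmargin=3em]
\item \emph{Monotonicity} \cite[\S17]{Simon}. An integral varifold $V$ with mean curvature bounded by $\Lambda$ has density at least one on its support. Moreover $\|V\|(B_r(x))\ge cr^n$ for $x\in\spt V$ and $r\le r_0$, where $c,r_0>0$ depend only on $g$ and $\Lambda$. So $\spt V$ is rectifiable with $\HH^n(\spt V)\le \M(V)$. When such varifolds converge, their supports converge in the Hausdorff distance.

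\item \emph{Compactness of cyclic varifolds} (\cite{Allard}, \cite[Theorem 3.3]{Wh09}). Let $V_i$ be nonzero cyclic integral varifolds with uniformly bounded mass and mean curvature. A subsequence converges to a nonzero cyclic integral varifold $V$, and $[V_i]\to[V]$ in the flat topology.

\item \emph{Regularity of minimizers} (\cite[\S37]{Simon}, \cite{Mo86,Mo03}). Let $h$ be smooth. Suppose that $F$ minimizes $\Per(F)+\int_Fh$ under modifications in a small ball around each point of $\partial F$. Then $\partial F$ is smooth and embedded outside a closed set of dimension at most $n-7$, and its mean curvature is bounded by $\sup|h|$. Each nonzero class in $H_n(M,\mathbb Z_2)$ contains a mass minimizer, and every such minimizer induces a regular varifold.

\item \emph{Compactness of stable hypersurfaces.} (a) Consider closed two-sided hypersurfaces of bounded area, smooth and embedded outside sets of dimension at most $n-7$. Suppose that they have constant mean curvatures $c_i\to0$ and nonnegative Jacobi forms. Then a subsequence converges to a stable regular varifold (\cite[Theorem 3.3]{Dey}, \cite[Theorem 1.2]{BW}). (b) If $g_i\to g$ smoothly and $W_i$ are stable regular varifolds for $g_i$ with bounded mass, then a subsequence converges to a regular varifold for $g$ (\cite{SS}, \cite[Theorem 1.3]{DT}).

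\item \emph{Maximum principles.} Let $S$ be the support of a stationary integral varifold. (a) If $\psi$ is smooth, $\psi|_S$ has a local maximum at $p$ and $\nabla\psi(p)\ne0$, then the trace of $\nabla^2\psi(p)$ on $\nabla\psi(p)^\perp$ is at most $0$ \cite[Theorem 1]{Wh10}. (b) If $S$ lies locally on one side of a smooth minimal hypersurface and touches it at $p$, then $S$ contains a neighborhood of $p$ in that hypersurface \cite{SW}. (c) Two such supports which meet in an $\HH^{n-2}$-null set are disjoint, and the regular part of a regular hypersurface is connected \cite[Theorem A]{Il}.

\item \emph{Minkowski content} \cite[Theorem 2.104]{AFP}. Let $S\subset\mathbb R^{n+1}$ be compact and countably $\HH^n$-rectifiable. Suppose that a Radon measure $\nu\ll\HH^n$ satisfies $\nu(B_r(x))\ge cr^n$ for $x\in S$ and small $r$. Then $\Vol\{\dist(\cdot,S)\le s\}=(2\HH^n(S)+o(1))s$ as $s\to0$.
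\end{enumerate}

We shall often pass to a conformal metric $g'=e^{2f}g$. For a rectifiable varifold $V$,
\begin{equation}\label{conf}
\M_{g'}(V)=\int e^{nf}d\|V\|,\qquad \delta_{g'}V(X)=\int e^{nf}(\dv_VX+n\,Xf)\,d\|V\|.
\end{equation}
If $f\ge0$ vanishes on $\spt V$, or if $f$ is constant near $\spt V$, then $V$ is stationary for $g'$ exactly when it is stationary for $g$. In general, a bound on the mean curvature for $g'$ gives one for $g$, depending only on $\|f\|_{C^1}$.

\subsection{Paths of sets and min-max theory}

\begin{definition}
A \emph{path} is an $L^1$-continuous family $\{\Omega_t\}_{t\in[0,1]}$ of sets of finite perimeter such that $\sup_{t,x}\Per(\Omega_t;B_r(x))\to0$ as $r\to0$. Its \emph{height} is $\sup_t\Per(\Omega_t)$. The \emph{width} $\omega(M,g)$ is the infimum of the heights of paths from $\varnothing$ to $M$.
\end{definition}

Paths can be reversed, concatenated and complemented. The next lemma is a variant of the interpolation results of \cite{CL} and \cite[Lemma 1.12]{CLS}. We prove it in the Appendix.

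\begin{lemme}\label{interp}
Let $E,F$ be sets of finite perimeter and $m=\max\{\Per(E),\Per(F)\}$.
\begin{enumerate}[label=(\roman*)]
\item If $E\triangle F\subset B_r(x)$ and $r\le r_0$, then $E$ is joined to $F$ by a path of height at most $m+Cr^n$. Here $r_0$ and $C$ depend only on $g$.
\item For each $\eta>0$ there is $\delta=\delta(g,\eta)>0$ such that if $\Vol(E\triangle F)<\delta$, then $E$ is joined to $F$ by a path of height at most $m+\eta$.
\end{enumerate}
\end{lemme}

Let $\Pi$ be the Almgren--Pitts class of discrete sweepouts by cycles modulo $2$ which corresponds to the fundamental class of $M$. Let $\mathbf L_g(\Pi)>0$ be its min-max value; see \cite{Pitts} or \cite[Section 1.1]{Song} for the definitions. We need two facts. First, the discretization theorem \cite[Theorem 3.9]{MN17}, applied to the boundaries of a path from $\varnothing$ to $M$, gives $\mathbf L_g(\Pi)\le\omega(M,g)$. Second, critical sequences exist, and the critical set of \emph{each} critical sequence contains a regular varifold of mass $\mathbf L_g(\Pi)$. This is \cite[4.1, 4.3, 4.10, 7.12]{Pitts} with \cite[Theorem 4]{SS}; see \cite[Section 2]{MN17} for coefficients in $\mathbb Z_2$.

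\begin{lemme}\label{minmax}
Let $f\ge0$ be smooth and $g'=e^{2f}g$. Then $\omega(M,g')\ge\A(M,g)$. If equality holds, then $\{f=0\}$ contains a regular hypersurface of $(M,g)$.
\end{lemme}

\begin{proof}
The two masses are comparable, so $\Pi$ is the same for $g$ and $g'$. By \eqref{lower} and the facts above,
$$\A(M,g)\le\mathbf L_g(\Pi)\le\mathbf L_{g'}(\Pi)\le\omega(M,g').$$
If equality holds, a critical sequence for $g'$ is also critical for $g$. Its critical set for $g$ contains a nonzero regular varifold $W$ with $\M_{g'}(W)\le\mathbf L_{g'}(\Pi)=\M_g(W)$. By \eqref{conf}, $f$ vanishes on $\spt W$.
\end{proof}

\subsection{The distance function as a barrier}

In this subsection $S$ is the support of a nonzero stationary integral varifold, $d=\dist(\cdot,S)$, and $K>0$ is a constant with $\Ric\ge-Kg$.

\begin{lemme}\label{laplace}
We have $\Delta d\le Kd$ on $M\setminus S$ in the sense of distributions.
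\end{lemme}

The idea is due to Frankel \cite{Fr}, and estimates of this kind are known for singular hypersurfaces and varifolds; see \cite{Zh17} and \cite[Lemma 7.1]{Ding}. A proof is included in the Appendix. We use the estimate through the following consequence.

\begin{lemme}\label{trunc}
If $E\Subset M\setminus S$ has finite perimeter and $s>0$, then
$$\Per(E\cap\{d>s\})\le\Per(E)+Ks\Vol(E\cap\{d\le s\}).$$
\end{lemme}

\begin{proof}
Take $v_k\in C_c^\infty(M\setminus S)$ with $0\le v_k\le1$, $v_k\to\mathbf 1_E$ in $L^1$ and $\int|\nabla v_k|\to\Per(E)$. Let $\zeta$ be the function of $d$ which equals $1$ for $d\le s$, equals $0$ for $d\ge s+\tau$, and is affine in between. Test Lemma \ref{laplace} with $\zeta v_k$. Since $|\nabla d|=1$ almost everywhere,
$$\frac1\tau\int_{\{s<d<s+\tau\}}v_k\le\int\zeta|\nabla v_k|+K(s+\tau)\int\zeta v_k .$$
Therefore
$$\int|\nabla((1-\zeta)v_k)|\le\int(1-\zeta)|\nabla v_k|+\frac1\tau\int_{\{s<d<s+\tau\}}v_k\le\int|\nabla v_k|+K(s+\tau)\int\zeta v_k.$$
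Let $k\to\infty$ and then $\tau\to0$, and use the lower semicontinuity of the total variation.
\end{proof}

Let $T$ be a rectifiable $n$-cycle supported in $S$, possibly zero, and put
$$a(S,T)=2\HH^n(S)-\M(T).$$
Note that $\M(T)\le\HH^n(S)\le a(S,T)$. Suppose that $T$ is null-homologous. By the constancy theorem, $T$ bounds a union $U$ of components of $M\setminus S$. Let $U'$ be the union of the other components. We call $U$ and $U'$ the \emph{sides} of $T$; one of them is empty if $T=0$. Both have perimeter $\M(T)$. We write $U_s=U\cap\{d>s\}$ and $U'_s=U'\cap\{d>s\}$.

\begin{lemme}\label{sides}
There is a sequence $s_j\to0$ such that
$$\limsup_j\Per(U_{s_j})\le a(S,T),\qquad\limsup_j\Per(U'_{s_j})\le a(S,T).$$
The same bounds hold for the perimeters in any metric $e^{2f}g$ with $f=0$ on $S$.
\end{lemme}

\begin{proof}
Split $S$ into finitely many compact pieces with $\HH^n$-null overlaps, each lying in an almost isometric chart. By (F1), we can apply (F6) to each piece, with $\nu$ the weight of the varifold. This gives $\Vol\{d\le s\}\le(2\HH^n(S)+o(1))s$. By the coarea formula there are $s_j\to0$ with
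$$\Per(U_{s_j})+\Per(U'_{s_j})=\Per(\{d>s_j\})\le2\HH^n(S)+o(1).$$
By lower semicontinuity, each of the two terms on the left has lower limit at least $\M(T)$. This proves the bounds. The last assertion holds because the boundaries lie in $\{d=s_j\}$.
\end{proof}

\subsection{Outline of the proof of Theorem \ref{main}}

It suffices to show that if $a(S,T)\le\A(M)$, then $S$ contains a regular hypersurface. The main case is that of a null-homologous $T$. We slightly enlarge the metric away from $S$ and try to contract $U_{s_j}$ and $U'_{s_j}$ to the empty set with almost no increase of perimeter. If this succeeds, the width of the enlarged metric is at most $\A(M)$, and Lemma \ref{minmax} places a regular hypersurface inside $S$.

If it fails, the contraction stops at a stable hypersurface of small constant mean curvature which avoids $S$ (Proposition \ref{contract}). In the limit we get a regular hypersurface which either lies in $S$ or is disjoint from $S$ (Lemma \ref{touch}). In the second case, minimizing in the region between this hypersurface and $S$ produces a regular hypersurface in $S$ (Lemma \ref{between}).

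\section{Proof of Theorem \ref{main}}\label{sec:proof}

From now on we write $\A=\A(M,g)$. Theorem \ref{main} will follow from the next statement.

\begin{theo}\label{precise}
Let $S$ be the support of a nonzero stationary integral varifold in $M^{n+1}$, $n\ge2$, and let $T$ be a rectifiable $n$-cycle modulo $2$ supported in $S$. Then
$$2\HH^n(S)-\M(T)\ge\A,$$
with equality if and only if $S$ is a regular hypersurface of area $\A$ and $T=[S]$.

Moreover, a regular hypersurface $\Sigma$ of area $\A$ is either stable or has the following properties.
\begin{enumerate}[label=(\roman*)]
\item It bounds an open set $U$, and $\HH^n(\Sigma)=\omega(M,g)$.
\item It has index one.
\item Every $x\in M$ is the center of a ball $B$ such that $\Per(U)\le\Per(G)$ whenever $G\triangle U\Subset B$.
\end{enumerate}
\end{theo}

Under positive Ricci curvature, (iii) is proved for the min-max hypersurface in \cite[Proposition 3.2]{CGSST}, following \cite{CLS}. Our proof of (iii) uses the same two deformations.

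Until the end of this section, $S$, $T$, $d$ and $K$ are as in Section \ref{sec:prel}. We begin with the contraction. Minimizing over the sets that can be reached by small steps is in the spirit of \cite{Pitts} and of the homotopic minimizers of \cite{CLS}. The added volume term keeps the minimizer away from $S$, about whose regularity we know nothing.

\begin{prop}\label{contract}
Let $E\Subset M\setminus S$ have finite perimeter. At least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item For every $\eta>0$, $E$ is joined to $\varnothing$ by a path of height at most $\Per(E)+\eta$.
\item There are sets $F_i\Subset M\setminus S$ such that the mean curvature of $|\partial F_i|$ tends uniformly to $0$, and $|\partial F_i|$ converges to a nonzero stable regular varifold of mass at most $\Per(E)$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that (a) fails for some $\eta>0$. Let $\delta=\delta(g,\eta/2)$ be given by Lemma \ref{interp}. Take $s>0$ so small that $E\subset\{d>s\}$ and $Ks\Vol(M)\le\eta/2$. Define
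$$J(G)=\Per(G)+Ks\Vol(G),\qquad\mathcal X=\{G\subset\{d>s\}\,;\ J(G)\le J(E)\}.$$
The class $\mathcal X$ is compact in $L^1$. Let $\mathcal X_0$ consist of the sets which can be reached from $E$ by a finite sequence in $\mathcal X$ whose consecutive terms differ by a volume less than $\delta$. Then $\mathcal X_0$ is closed in $\mathcal X$, so $J$ attains its minimum over $\mathcal X_0$ at some set $F_s$.

Every element of $\mathcal X$ has perimeter at most $\Per(E)+\eta/2$. By Lemma \ref{interp}, $E$ is joined to $F_s$ by a path of height at most $\Per(E)+\eta$. Hence $F_s\ne\varnothing$. Since $F_s$ avoids a neighborhood of $S$, we have $|\partial F_s|\ne0$.

We claim that
\begin{equation}\label{free}
J(F_s)\le J(G)\quad\text{whenever } G\Subset M\setminus S\text{ and }\Vol(G\triangle F_s)<\delta.
\end{equation}
Suppose that $G$ violates this, and let $G'=G\cap\{d>s\}$. Lemma \ref{trunc} gives $J(G')\le J(G)<J(F_s)$, and $G'\triangle F_s\subset G\triangle F_s$. So $G'\in\mathcal X_0$, which contradicts the choice of $F_s$.

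The set $F_s$ has positive distance from $S$. Thus \eqref{free} applies to all modifications in small balls centered on $\partial F_s$, and to the flow of any vector field for a short time. By (F3), $\partial F_s$ is smooth outside a set of dimension at most $n-7$. It has constant mean curvature of absolute value $Ks$ and nonnegative Jacobi form. Finally $\Per(F_s)\le\Per(E)+Ks\Vol(M)$. Letting $s\to0$ and using (F1) and (F4a), we obtain (b).
\end{proof}

The next lemma locates the hypersurfaces which arise in case (b).

\begin{lemme}\label{touch}
Let $F_i\Subset M\setminus S$. Suppose that the varifolds $|\partial F_i|$ have uniformly bounded mean curvature and converge to $|\Sigma|$, where $\Sigma$ is a regular hypersurface. Then $\Sigma\subset S$ or $\Sigma\cap S=\varnothing$.
\end{lemme}

\begin{proof}
After passing to a subsequence, $F_i\to F$ in $L^1$. By (F2), the boundary of $F$ is $[\Sigma]$. So we may take $F$ to be a union of components of $M\setminus\Sigma$, lying on exactly one side of $\Sigma$ near each regular point.

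Let $B\Subset F$ be a small ball. By (F1), $B$ is disjoint from $\partial F_i$ for large $i$. The $L^1$ convergence then forces $B\subset F_i$, hence $B\cap S=\varnothing$. Therefore $S\cap F=\varnothing$.

By (F5b), the set $S\cap\reg\Sigma$ is open in $\reg\Sigma$. It is also closed, and $\reg\Sigma$ is connected. So either $\Sigma\subset S$ or $\Sigma\cap S\subset\sing\Sigma$. In the second case $\Sigma\cap S=\varnothing$ by (F5c).
\end{proof}

\begin{lemme}\label{between}
Suppose that $T$ is null-homologous and $a(S,T)\le\A$. If some regular hypersurface $Z$ is disjoint from $S$, then $S$ contains a regular hypersurface.
\end{lemme}

\begin{proof}
Since $Z$ is connected, it lies in one side of $T$, say $U$. Let $\mathcal G$ be the class of sets of finite perimeter $G\Subset U$ which contain a neighborhood of $Z$. It contains $U_s$ for small $s$. Choose a smooth function $f\ge0$ which has zero set exactly $S$ and is constant near $Z$, and put $g'=e^{2f}g$. Choose also a smooth $\chi:M\to[-1,1]$ equal to $1$ near $S$ and to $-1$ near $Z$.

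Let $\gamma$ be either $g$ or $g'$, and set $m_\gamma=\inf_{\mathcal G}\Per_\gamma$. By \eqref{conf}, both $S$ and $Z$ are supports of stationary integral varifolds for $\gamma$. In this paragraph perimeters, volumes, the constant $K$ and the distances $d_S,d_Z$ refer to $\gamma$. For small $s>0$ consider
$$J_s(G)=\Per(G)+Ks\int_G\chi .$$
By Lemma \ref{trunc}, replacing $G\in\mathcal G$ by $G\cap\{d_S>s\}$ does not increase $J_s$. By the same lemma applied to $Z$ and $M\setminus G$, replacing $G$ by $G\cup\{d_Z\le s\}$ does not increase it either. So the infimum of $J_s$ over $\mathcal G$ equals its infimum over the $L^1$-closed subclass
$$\{d_Z\le s\}\subset G\subset U\cap\{d_S>s\},$$
and it is attained by a set $G_s\in\mathcal G$. Small modifications of $G_s$ near its boundary remain in $\mathcal G$. By (F3), the nonzero varifold $|\partial G_s|$ has mean curvature bounded by $Ks$. Also $\Per(G_s)\to m_\gamma$ as $s\to0$. By (F2), a subsequence converges to a nonzero cyclic integral varifold $W_\gamma$, which is stationary for $\gamma$ and has $\gamma$-mass $m_\gamma$.

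Taking $\gamma=g$ shows that $m_g\ge\A$. Now take $\gamma=g'$ and write $W=W_{g'}$. Since $W$ is a limit of boundaries of sets in $\mathcal G$, we have $\M_g(W)\ge m_g$. With Lemma \ref{sides}, this gives
$$\M_{g'}(W)=m_{g'}\le a(S,T)\le\A\le m_g\le\M_g(W).$$
By \eqref{conf}, $W$ is supported in $S$. By (F1), along the subsequence $\partial G_s$ eventually lies in the interior of $\{\chi=1\}$. It then has constant mean curvature and nonnegative Jacobi form for $g'$. By (F4a), $W$ is a regular varifold for $g'$. Since $f$ vanishes on its support, it is also regular for $g$.
\end{proof}

We can now carry out the main step.

\begin{prop}\label{contains}
If $a(S,T)\le\A$, then $S$ contains a regular hypersurface.
\end{prop}

\begin{proof}
Suppose first that $T$ is not null-homologous. By (F3) and \eqref{lower}, the least mass in its class is at least $\A$. Since $\M(T)\le a(S,T)\le\A$, the cycle $T$ is itself a minimizer, and its support contains a regular hypersurface.

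Suppose now that $T$ has sides $U$ and $U'$. Fix a smooth function $f\ge0$ with zero set exactly $S$, and let $g_\varepsilon=e^{2\varepsilon f}g$. If $\omega(M,g_\varepsilon)\le\A$ for some $\varepsilon>0$, Lemma \ref{minmax} gives the conclusion. So assume that $\omega(M,g_\varepsilon)>\A$ for all $\varepsilon>0$.

Fix $\varepsilon>0$. The set $S$ supports a stationary integral varifold for $g_\varepsilon$, so Proposition \ref{contract} applies in this metric to the sets $U_{s_j}$ and $U'_{s_j}$ of Lemma \ref{sides}. We claim that for every large $j$, alternative (a) fails for one of them. Otherwise, for infinitely many $j$ we could join
$$\varnothing\ \longrightarrow\ U_{s_j}\ \longrightarrow\ M\setminus U'_{s_j}\ \longrightarrow\ M$$
by paths of $g_\varepsilon$-height at most $\A+o(1)$. The first path comes from (a), and the third from (a) by taking complements. The second comes from Lemma \ref{interp} (ii), since its endpoints differ by $\{d\le s_j\}$, whose volume tends to $0$. This would give $\omega(M,g_\varepsilon)\le\A$, and the claim follows.

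Thus (b) provides a nonzero varifold $W_\varepsilon$ which is stable and regular for $g_\varepsilon$, with $g_\varepsilon$-mass at most $\A+\varepsilon$. By (F1) and (F4b), along a sequence $\varepsilon\to0$ these converge to a nonzero regular varifold for $g$ of mass at most $\A$. By \eqref{lower}, the limit is $|\Sigma|$ for a regular hypersurface $\Sigma$. By a diagonal argument, $|\Sigma|$ is a limit of varifolds $|\partial F_i|$ with $F_i\Subset M\setminus S$ and with uniformly bounded mean curvature for $g$. Lemma \ref{touch} shows that $\Sigma\subset S$ or $\Sigma\cap S=\varnothing$. In the second case we apply Lemma \ref{between}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
Suppose that $a(S,T)\le\A$, and let $\Sigma\subset S$ be given by Proposition \ref{contains}. Then
$$\A\le\HH^n(\Sigma)\le\HH^n(S)\le2\HH^n(S)-\M(T)\le\A,$$
so equality holds throughout. The set $S\setminus\Sigma$ is relatively open in $S$ and $\HH^n$-null, hence empty by (F1). Also $\M(T)=\HH^n(S)$, so $T=[S]$. This proves the inequality and describes the equality case, the converse being clear.

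Let now $\Sigma$ be an unstable regular hypersurface of area $\A$. If it were not null-homologous, it would minimize mass in its class and would be stable. So it has two sides $U$ and $U'$. We use the preceding results with $S=\Sigma$ and $T=[\Sigma]$.

Let $E\subset U$ satisfy $\Per(E)<\A$, and put $E_j=E\cap U_{s_j}$. Then
$$\Per(E_j)\le\Per(E)+\Per(U_{s_j})-\Per(E\cup U_{s_j}).$$
Here $\limsup\Per(U_{s_j})\le\A$ by Lemma \ref{sides}, and $\liminf\Per(E\cup U_{s_j})\ge\Per(U)=\A$. So $\limsup\Per(E_j)\le\Per(E)<\A$. For large $j$, \eqref{lower} rules out alternative (b) of Proposition \ref{contract} for $E_j$. Since $E_j\to E$ in $L^1$, Lemma \ref{interp} and alternative (a) join $E$ to $\varnothing$ by a path of height less than $\A$. In the same way, a set $E'\supset U$ with $\Per(E')<\A$ is joined to $M$ by a path of height less than $\A$. Since $\omega(M,g)\ge\A$ by Lemma \ref{minmax},
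\begin{equation}\label{pass}
\text{no path of height less than $\A$ joins a subset of $U$ to a superset of $U$.}
\end{equation}

Let $Q$ be the Jacobi form of $\reg\Sigma$. For a small $\psi\in C_c^\infty(\reg\Sigma)$, let $U(\psi)$ be obtained from $U$ by replacing its boundary with the graph of $\psi$ along the outward normal. On any finite-dimensional space of such functions,
$$\Per(U(\psi))=\A+\tfrac12Q(\psi)+O(\|\psi\|^3).$$

(i) There is $\phi\in C_c^\infty(\reg\Sigma)$ with $Q(\phi)<0$. Approximating $|\phi|$, we may assume that $\phi\ge0$. For small $t_0>0$, the path $U(t\phi)$, $|t|\le t_0$, has height $\A$. It joins a subset of $U$ to a superset of $U$, both of perimeter less than $\A$. Extending it at both ends as above gives $\omega(M,g)\le\A$, hence equality.

(ii) Suppose that the index is at least two. On some smooth domain relatively compact in $\reg\Sigma$, the first two Dirichlet eigenvalues are negative. Approximating the eigenfunctions, we find independent $\phi_1,\phi_2\in C_c^\infty(\reg\Sigma)$ such that $\phi_1\ge0$ and $Q$ is negative definite on their span. For small $t_0>0$, the path $U(t_0(-\phi_1\cos\theta+\phi_2\sin\theta))$, $0\le\theta\le\pi$, contradicts \eqref{pass}.

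(iii) Fix $x\in M$. Since $n\ge2$, a logarithmic cutoff lets us choose $\phi$ in (i) with $x\notin\spt\phi$. Fix a small $t_0$. Then choose $B=B_r(x)$ so small that $U(t\phi)=U$ near $\overline B$ for $|t|\le t_0$, and that $\Per(U(\pm t_0\phi))+Cr^n<\A$, with $C$ as in Lemma \ref{interp} (i). Suppose that $G\triangle U\Subset B$ and $\Per(G)<\Per(U)$. Let $G_t$ agree with $G$ in $B$ and with $U(t\phi)$ outside $B$. Then $\Per(G_t)\le\Per(G)<\A$ for $|t|\le t_0$. By Lemma \ref{interp} (i), the sets $G_{\pm t_0}$ are joined to $U(\pm t_0\phi)$ by paths of height less than $\A$. Concatenating the three paths contradicts \eqref{pass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Min-max theory provides a competitor, so $\A<\infty$, and (F2) shows that $\A$ is attained. Let $V$ be any minimizer, $S=\spt V$ and $T=[V]$. The multiplicity of $V$ is at least one on $S$, and at least two where it is even. Hence
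$$\A=\M(V)\ge\M(T)+2\big(\HH^n(S)-\M(T)\big)=2\HH^n(S)-\M(T).$$
By Theorem \ref{precise}, $S$ is a regular hypersurface of area $\A$ and index at most one. Since $\M(V)=\HH^n(S)$, we have $V=|S|$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

Part (i) of Theorem \ref{sharp} follows from (F1) and from Theorem \ref{precise} with $T=0$, for which equality is impossible. The examples in (ii) and (iii) both rely on a way of confining all stationary varifolds of bounded mass.

\begin{lemme}\label{trap}
Let $u$ be a smooth function on a closed manifold $(M,g_0)$. Suppose that for some $\tau>0$ we have $\nabla u\ne0$ and $\dv(\nabla u/|\nabla u|)\ge0$ on $\{0<u\le\tau\}$. Then for every $b>0$ there is a metric $g$, agreeing with $g_0$ to infinite order on $\{u\le0\}$, such that every $g$-stationary integral varifold of mass at most $b$ is supported in $\{u\le0\}$.
\end{lemme}

\begin{proof}
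Let $g=e^{2\psi(u)}g_0$, where $\psi$ is smooth, $\psi=0$ on $(-\infty,0]$, $\psi'>0$ on $(0,\infty)$, and $\psi(t)=L+t$ for $t\ge\tau/2$. The level sets of $u$ in $\{0<u\le\tau\}$ have positive mean curvature for $g$. By (F5a), the maximum of $u$ on the support of a stationary integral varifold cannot lie in $(0,\tau]$. On $\{u>\tau/2\}$, the metric $g$ is $e^{2L}$ times a metric independent of $L$. By the local form of (F1), a varifold whose support meets $\{u\ge\tau\}$ has mass at least $ce^{nL}$, with $c>0$ independent of $L$. It remains to take $L$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (ii)]
Let $D$ be a rotationally symmetric $2$-disk which is a flat cylinder within distance $3$ of its boundary, and let $X=D\times T^{n-2}$. Let $\rho$ be the distance to $\Gamma=\partial X$. The rotation $\sigma$ of $D$ by $2\pi/3$ acts freely on $\Gamma$. Define $N$ from the product $X\times[-3,3]$, with last coordinate $z$, by the identifications
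$$(x,z)\sim(\sigma x,-z),\qquad x\in\Gamma,\ 0\le z\le3.$$
The functions $|z|$ and $r=(\rho^2+z^2)^{1/2}$ are well defined on $N$. The region $\{r<3\}$ is a free $\mathbb Z_3$-quotient of the product of $\Gamma$ with a flat cone made of three half-disks. Its metric is
$$dr^2+\tfrac94r^2d\varphi^2+g_\Gamma,\qquad\varphi\in\mathbb R/2\pi\mathbb Z,$$
and there the set $S=\{z=0\}$ is $\{\varphi=0,\pm2\pi/3\}$.

For small $\varepsilon>0$, replace $dr^2$ by $\beta(r)^2dr^2$, where $1\le\beta\le3/2$ is smooth, equals $3/2$ near $0$, and equals $1$ for $r\ge\varepsilon/2$. This gives a smooth metric on $N$ which is a product near $\partial N=\{|z|=3\}$. Let $(M,g_0)$ be the double of $N$. The coordinates below refer to the first copy of $N$. The set $S$ is totally geodesic away from $\{r=0\}$, where three sheets meet at equal angles. So $V=|S|$ is stationary, and $\M(V)\to\HH^n(X)$ as $\varepsilon\to0$.

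Choose a smooth $u$ which equals $|z|-\varepsilon$ on $\{\varepsilon/2\le|z|\le2\}$, is negative on $\{|z|<\varepsilon/2\}$, and is larger than $1$ elsewhere. Its level sets in $\{0<u\le1\}$ are totally geodesic. Lemma \ref{trap} with $b=2\HH^n(X)$ gives a metric $g_\varepsilon$ for which $V$ is still stationary, with the same mass. It suffices to prove that
$$\liminf_{\varepsilon\to0}\A(M,g_\varepsilon)\ge2\HH^n(X).$$

Suppose not. Along a sequence $\varepsilon\to0$, there are regular hypersurfaces $\Sigma_\varepsilon$ for $g_\varepsilon$ whose areas converge to a number less than $2\HH^n(X)$. They lie in $\{|z|\le\varepsilon\}$ and are stationary for $g_0$. The level sets of $r$ in $\{0<r<3\}$ have positive mean curvature for $g_0$. By (F5a), $\Sigma_\varepsilon$ is not contained in $\{r<3\}$, so it meets $\{\rho\ge2\}$. On $\{\rho>\varepsilon\}$, $g_0$ is the product metric. Hence a subsequence of $|\Sigma_\varepsilon|$ converges in $\operatorname{int}X\times(-3,3)$ to a nonzero stationary integral varifold supported in $X\times\{0\}$. By the constancy theorem it has constant multiplicity, which must be one by the area bound. By Allard's theorem \cite{Allard}, for small $\varepsilon$ the part of $\Sigma_\varepsilon$ in $\{\rho>1/2\}$ is a single graph, $C^1$-close to $X\times\{0\}$.

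Consider the circle $\{r=1\}$ in one fibre of the cone. It meets $\{|z|\le\varepsilon\}$ in three short, almost vertical arcs. So it crosses $\Sigma_\varepsilon$ transversally at exactly three regular points. But this circle bounds a disk and $[\Sigma_\varepsilon]$ is a cycle modulo $2$, so the number of crossings is even. This is a contradiction.
\end{proof}

Singular homologically minimizing hypersurfaces in closed manifolds were first constructed by N. Smale \cite{Sm}. For (iii) we must exclude all other stationary varifolds of small mass, and we do so with the function used by De Philippis and Paolini \cite{DP} for the Simons cone.

\begin{proof}[Proof of Theorem \ref{sharp} (iii)]
Give $S^8$ a metric $dr^2+w(r)^2g_{S^7}$ which is flat near both poles, and let $\bar g$ be its product with a flat metric on $T^{n-7}$. Write points of $S^7$ as $(\xi,\xi')\in\mathbb R^4\times\mathbb R^4$, and set
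$$h=w(r)^4(|\xi|^2-|\xi'|^2).$$
In Euclidean coordinates $(x,y)\in\mathbb R^4\times\mathbb R^4$ at either pole, $h=|x|^4-|y|^4$. So $h$ is smooth. The set $\Sigma=\{h=0\}$ is the product of $T^{n-7}$ with the suspension of the Clifford hypersurface $S^3\times S^3$. It is a regular hypersurface, singular exactly along two copies of $T^{n-7}$.

For small $\tau>0$, the gradient of $h$ does not vanish on $\{h^2\le\tau\}\setminus\sing\Sigma$. Let $H=\dv(\nabla h/|\nabla h|)$. In a neighborhood $O$ of $\sing\Sigma$, a direct computation gives
$$H=\frac{3h\,(|x|^2-|y|^2)^2}{(|x|^6+|y|^6)^{3/2}},$$
so $hH\ge0$ there. On the compact set $\{h^2\le\tau\}\setminus O$, we have $|\nabla h|\ge c>0$ and $|H|\le C|h|$, because $H$ is smooth and vanishes on $\Sigma$. For the metric $g_0=e^{2\Lambda h^2}\bar g$, the mean curvature of the level sets of $h$ is
$$e^{-\Lambda h^2}\big(H+2n\Lambda h|\nabla h|\big).$$
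If $\Lambda$ is large, this has the sign of $h$ on $\{0<h^2\le\tau\}$.

We may therefore apply Lemma \ref{trap} with $u=h^2$ and $b=\HH^n(\Sigma)$. For the resulting metric, $|\Sigma|$ is stationary with unchanged mass. Every nonzero stationary integral varifold of mass at most $\HH^n(\Sigma)$ is supported in $\Sigma$, hence equals $|\Sigma|$ by the constancy theorem.
\end{proof}

\section{Appendix}

We prove here Lemmas \ref{interp} and \ref{laplace}.

\begin{proof}[Proof of Lemma \ref{interp}]
(i) Follow $E\setminus B_t(x)$ as $t$ increases from $0$ to $r$, and then $F\setminus B_t(x)$ as $t$ decreases to $0$. For every open set $O$,
$$\Per(E\setminus B_t(x);O)\le\Per(E;O)+\HH^n(\partial B_t(x)\cap O),$$
and likewise for $F$. This gives the height bound and shows that perimeter does not concentrate at points.

(ii) Fix $r\le r_0/2$ with $C(2r)^n\le\eta/2$. Cover $M$ by balls $B_r(x_1),\dots,B_r(x_k)$, and put $\delta=\eta r/(2k)$. Suppose that $\Vol(E\triangle F)<\delta$. By the coarea formula we can choose balls $B_j=B_{r_j}(x_j)$ with $r<r_j<2r$ such that:
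\begin{itemize}
\item the traces of $\mathbf 1_E$ and $\mathbf 1_F$ on both sides of $\partial B_j$ are their restrictions to $\partial B_j$;
\item $\HH^n(\partial B_j\cap(E\triangle F))\le\delta/r$.
\end{itemize}
The cells $Q_j=B_j\setminus\bigcup_{i<j}B_i$ partition $M$. Renumber them so that the numbers $q_j=\Per(F;Q_j)-\Per(E;Q_j)$ are nondecreasing. Their partial sums form a convex sequence, so they are at most $\max\{0,\Per(F)-\Per(E)\}$.

Let $G_l$ agree with $F$ on $Q_1\cup\dots\cup Q_l$ and with $E$ elsewhere. Then $G_0=E$, $G_k=F$, and
$$\Per(G_l)\le\Per(E)+\sum_{j\le l}q_j+\frac{k\delta}{r}\le m+\frac\eta2 .$$
Consecutive sets $G_l$ differ only inside a ball of radius $2r$, and we join them by (i).
\end{proof}

\begin{proof}[Proof of Lemma \ref{laplace}]
Let $x\notin S$, and let $\phi$ be smooth near $x$ with $\phi\le d$ and $\phi(x)=d(x)=r$. We first show that $\Delta\phi(x)\le Kr$.

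Let $\gamma:[0,r]\to M$ be a unit speed minimizing geodesic from a point $p\in S$ to $x$. For small $\tau>0$, the function $r-\tau+\dist(\cdot,\gamma(r-\tau))$ is smooth near $x$ and touches $\phi$ from above at $x$. Hence $\nabla\phi(x)=\gamma'(r)$. Since $\phi(\gamma(t))\le t$, we also get $\nabla^2\phi(\gamma'(r),\gamma'(r))\le0$.

For small $v\in T_pM$, let $v(t)$ be its parallel transport along $\gamma$, and let $\ell(v)$ be the length of the curve $t\mapsto\exp_{\gamma(t)}v(t)$. Let $e_1,\dots,e_n$ be an orthonormal basis of $\gamma'(0)^\perp$. The variation formulas for length give
$$D\ell(0)=0,\qquad\sum_{i=1}^nD^2\ell(0)(e_i,e_i)=-\int_0^r\Ric(\gamma',\gamma')\,dt\le Kr.$$
Define $\psi$ near $p$ by $\psi(\exp_pv)=\phi(\exp_xv(r))-\ell(v)$. If $\exp_pv\in S$, then $\phi(\exp_xv(r))\le d(\exp_xv(r))\le\ell(v)$. So $\psi|_S$ has a local maximum at $p$, and $\nabla\psi(p)=\gamma'(0)$. By (F5a),
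$$\sum_{i=1}^n\nabla^2\phi(e_i(r),e_i(r))\le Kr.$$
Adding the inequality in the direction $\gamma'(r)$ gives $\Delta\phi(x)\le Kr$.

The function $d$ is locally semiconcave on $M\setminus S$ \cite{MM}. Its distributional Laplacian is therefore a measure with nonpositive singular part. By Alexandrov's theorem, $d$ has a second order expansion at almost every point, and this expansion gives the absolutely continuous part of $\Delta d$. By the inequality just proved, that part is at most $Kd$.
\end{proof}

\end{document}
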